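# The exact outlier thresholds of Robust-PhaseLift in every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robust-PhaseLift estimates a positive semidefinite $n\times n$ matrix from corrupted rank-one Gaussian measurements by minimizing the $\ell_1$ residual over the semidefinite cone. We show that $O(nr)$ measurements recover all rank-$r$ matrices up to an exact outlier threshold that does not depend on $r$. For adversarial outliers, the threshold is about $0.1108$ over $\mathbb R$ and $0.1469$ over $\mathbb C$. It is $1/2$ when the outlier locations are independent of the sensing vectors, and $1$ when the signs are also random. These results are new even for $r=1$, where they disprove a conjecture of Huang, Li and Xu that the real adversarial threshold is about $0.1185$. The main ingredient is a sharp inequality for indefinite Gaussian quadratic forms.

## 1. The problem and previous results

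Let $\mathbb F\in\{\mathbb R,\mathbb C\}$, and let $a_1,\dots,a_m\in\mathbb F^n$ be independent standard Gaussian vectors, with $\mathbb E a_ia_i^*=I$. For an unknown $X_0\succeq0$ we observe
$$z=\mathcal A(X_0)+\beta+w\in\mathbb R^m,\qquad \mathcal A(X)=(a_i^*Xa_i)_{i=1}^m .$$
Here $w$ is noise, and the outlier vector $\beta$ has at most $sm$ nonzero entries. Robust-PhaseLift is the convex program
$$\min_{X\succeq0}\ \ell(X),\qquad \ell(X)=\|z-\mathcal A(X)\|_1. \tag{1}$$

The best outlier guarantees for (1) that I know are the following, all over $\mathbb R$.

* **General rank.** Li, Sun and Chi [1] treat one fixed $X_0$ of rank $r$, and outliers with random support and random signs. If $m\gtrsim nr^2$ and $s\lesssim1/r$, they obtain $\|\hat X-X_0\|_F\lesssim r\|w\|_1/m$ with probability $1-e^{-cm/r^2}$.
* **Rank one, arbitrary values.** Hand [2] proves recovery for $m\gtrsim n$ and a small, unspecified constant $s$.
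* **Rank one, explicit fraction.** Huang, Li and Xu [3] prove recovery for $s$ below a constant $\approx0.1185$, assuming a fixed support and random signs. They show that adversarial outliers cause failure above this constant. After their Theorem 2 they conjecture that it is the exact adversarial threshold. In [4] they prove that it is the exact threshold for the nonconvex version of (1) restricted to rank one.

Without outliers, $m\gtrsim nr$ is known to suffice [5], even for heavy-tailed sensing vectors [6]. Sharpness bounds for $\ell$ on rank-constrained sets, with a fixed outlier support, appear in [7, 8]. They are used to analyze nonconvex methods and do not cover the feasible set of (1).

## 2. Results

Put $\kappa=1/2$ if $\mathbb F=\mathbb R$ and $\kappa=1$ if $\mathbb F=\mathbb C$. Let $\gamma$ have density $x^{\kappa-1}e^{-x}/\Gamma(\kappa)$ on $(0,\infty)$. Define $0<p<\kappa<q$ and $s_*$ by
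$$p^\kappa e^{-p}=q^\kappa e^{-q},\qquad \mathbb P(p<\gamma<q)=\tfrac12,\qquad s_*=\mathbb P(\gamma>q). \tag{2}$$
The first equation makes $p$ a decreasing function of $q$. Along this curve, $\mathbb P(p<\gamma<q)$ increases continuously from $0$ to $1$, so (2) has a unique solution. Numerically,
$$s_*\approx0.1108\quad(\mathbb F=\mathbb R),\qquad s_*\approx0.1469\quad(\mathbb F=\mathbb C).$$

We consider three outlier models.

| Model | Admissible $\beta$ | $s_{\rm crit}$ |
|---|---|---|
| A | Any vector with at most $sm$ nonzero entries | $s_*$ |
| B | Any vector supported in a given set $S$ of size at most $sm$, independent of the $a_i$ | $1/2$ |
| C | As in B, with $\varepsilon_i\beta_i\ge0$ for i.i.d. uniform signs $\varepsilon_i$ independent of $S$ and the $a_i$ | $1$ |

Subject to these restrictions, $\beta$ may depend on everything else. Model C contains the models used in the recovery theorems of [1] and [3].

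For Hermitian $H$ set
$$\nu(H)=\big(\|H\|_F^2+(\operatorname{tr}H)^2\big)^{1/2}\ \ge\ \|H\|_F .$$
Let $\sigma_r(X_0)$ be the sum of all but the $r$ largest eigenvalues of $X_0$. The letters $c,C$ denote positive absolute constants.

**Theorem 1 (recovery).** In any of the three models, let $1\le r\le n$, $\delta=s_{\rm crit}-s>0$ and
$$m\ge C\delta^{-2}nr .$$
With probability at least $1-Ce^{-c\delta^2m}$, the following holds simultaneously for all $X_0\succeq0$, all $w$ and all admissible $\beta$. Every $\hat X\succeq0$ with $\ell(\hat X)\le\ell(X_0)$, and in particular every solution of (1), satisfies
$$\nu(\hat X-X_0)\le\max\left\{\frac{\sigma_r(X_0)}{\sqrt r},\ \frac{72\,\|w\|_1}{\delta m}\right\}.$$
Thus recovery is exact when $\operatorname{rank}X_0\le r$ and $w=0$.

**Theorem 2 (optimality).** Fix a nonzero $X_0\succeq0$ and let $w=0$.

**(A)** For each $s>s_*$ there are $n_s,c_s>0$ such that, if $n\ge n_s$, then with probability at least $1-2e^{-c_sm}$ there is a $\beta$ admissible in model A for which $X_0$ does not solve (1).

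**(B)** If $|S|=sm$ with $s>1/2$, the same conclusion holds in model B, for every $n$.

**(C)** In model C, let $\operatorname{rank}X_0=r$, $|S|=sm$ with $0<s<1$, and $\beta_i\ne0$ on $S$. If
$$m\le c\,\frac{s\,r(n-r)}{(1-s)^2},$$
then with probability at least $0.9$, $X_0$ does not solve (1).

These theorems improve on previous work as follows.

* Compared with [1], the sample size drops from $nr^2$ to $nr$, and the outlier fraction rises from $O(1/r)$ to any $s<1$. The error bound loses its factor $r$, and the guarantee becomes uniform in $X_0$.
* Compared with [3], the tolerated fraction under random signs rises from $0.1185$ to any $s<1$, in every rank.
* The adversarial threshold is determined exactly. Since $s_*<0.112$ over $\mathbb R$, the conjecture of [3] is false. In view of [4], the convex relaxation tolerates strictly fewer adversarial outliers than the rank-one program.

The order $nr$ is necessary in Theorem 1, because $\mathcal A$ must be injective on a manifold of dimension at least $nr/2$. In model C with $s\ge1/2$ and $r\le n/2$, the whole expression $nr/(1-s)^2$ is optimal up to a constant. I do not claim that the factor $\delta^{-2}$ is optimal in models A and B. The thresholds concern the program (1), not all estimators.

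The constant $s_*$ comes from the following inequality. Call
$$Q=\lambda_0+\sum_{j=1}^N\lambda_j\gamma_j$$
a *form*, where the $\lambda_j$ are real numbers of any signs and the $\gamma_j$ are independent copies of $\gamma$. By diagonalization, $a_1^*Ha_1$ is a form for every Hermitian $H$. Put
$$\psi(x)=\big||x|-1\big|.$$

**Theorem 3 (extremal inequality).** For every form $Q\not\equiv0$ there is $u>0$ such that
$$\mathbb E\,\psi(uQ)\le1-2s_* .$$
Consequently, every event of probability at most $s_*$ carries at most half of $\mathbb E|Q|$. Equality holds for $Q=\gamma-p$ and the event $\{\gamma>q\}$.

The link between $\ell_1$ decoding and the smallest event carrying half of the mean goes back to Dwork, McSherry and Talwar [9], for linear Gaussian measurements. The constant $0.1185$ of [3] comes from matrices $H$ of rank two. Feasible perturbations in (1) can have full rank, and the asymptotically worst one is a multiple of the identity minus a rank-one matrix.

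## 3. Proof of Theorem 3

### 3.1 Facts about the constants

Since $(x^\kappa e^{-x})'=(\kappa-x)x^{\kappa-1}e^{-x}$, the first two equations of (2) are equivalent to
$$\mathbb E\big[1-2\cdot\mathbf 1_{p<\gamma<q}\big]=0,\qquad \mathbb E\big[\gamma\,(1-2\cdot\mathbf 1_{p<\gamma<q})\big]=0. \tag{3}$$
Subtracting $p$ times the first identity from the second gives
$$\mathbb E|\gamma-p|\mathbf 1_{\gamma>q}=\mathbb E|\gamma-p|\mathbf 1_{\gamma<q}. \tag{4}$$
This is the equality case of Theorem 3. The statement about events follows from the main inequality and the pointwise bound
$$(1-2b)|y|\ge1-2b-\psi(y)\qquad(y\in\mathbb R,\ b\in\{0,1\}). \tag{5}$$

We need only crude numerical bounds on $s_*$.

*Real case.* Write $p=x^2/2$ and $q=y^2/2$. Then (2) reads $xe^{-x^2/2}=ye^{-y^2/2}$ and $\Phi(y)-\Phi(x)=1/4$, where $\Phi$ is the normal distribution function. The rounded values

| $t$ | $0.51$ | $1.59$ | $1.60$ |
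|---|---|---|---|
| $te^{-t^2/2}$ | $0.4478$ | $0.4492$ | $0.4449$ |
| $\Phi(t)$ | $0.69497$ | $0.94408$ | $0.94520$ |

show that $y=1.59$ gives $x>0.51$ and $\Phi(y)-\Phi(x)<1/4$. For $y=1.60$ both inequalities reverse. Hence $1.59<y<1.60$ and $0.109<s_*<0.112$.

*Complex case.* Here $s_*$ is the root of $s\log s-(s+\frac12)\log(s+\frac12)$ in $(0,\frac12)$. This function is positive at $0.146$ and negative at $0.148$, so $0.146<s_*<0.148$.

Set $\rho=1/2$ in the real case and $\rho=3/4$ in the complex case. Then $\mathbb P(\gamma>2\rho)$ is $0.157\ldots$ and $0.223\ldots$, respectively. In both cases,
$$\mathbb P(\gamma>2\rho)>s_*,\qquad (1+e^\rho)s_*<\tfrac12,\qquad (2+1/\rho)s_*<\tfrac12. \tag{6}$$

### 3.2 A sign pattern

Below, $\mathcal E,\mathcal E',\mathcal E_j$ are standard exponential variables, independent of each other and of everything else. For $f\in L^1(\mathbb R)$ define
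$$Tf(y)=f(y-1)-f(y)+f(y+1).$$

**Lemma 4.** The density $f$ of a nonconstant form is unimodal. Moreover, there is an interval $J$, possibly empty or unbounded, such that $Tf\le0$ a.e. on $J$ and $Tf\ge0$ a.e. off $J$.

The proof uses an elementary case of the factorization behind the work of Simon and Kwaśnicki on bell-shaped densities; see [10].

*Proof.* We first factor the law of the form $Q$. A standard exponential variable is a sum of two independent gamma variables of shape $1/2$. So in both cases we may translate $Q$ and write
$$Q=\tfrac12\sum_{j=1}^{2d}\lambda_jg_j^2,\qquad\lambda_1\ge\dots\ge\lambda_{2d},$$
with independent real standard Gaussians $g_j$ and at most one zero coefficient. Polar coordinates in each consecutive pair give
$$Q\overset d=\sum_{j=1}^dV_j\mathcal E_j,\qquad V_j=\lambda_{2j-1}\cos^2\theta_j+\lambda_{2j}\sin^2\theta_j,$$
with independent uniform angles $\theta_j$. Each $V_j$ is nonzero almost surely. The deterministic numbers $\mu_j=\lambda_{2j}$ interlace them:
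$$V_1\ge\mu_1\ge V_2\ge\dots\ge\mu_{d-1}\ge V_d .$$
It follows that
$$\frac{\prod_{j<d}(1-\mathrm it\mu_j)}{\prod_{j\le d}(1-\mathrm itV_j)}=\sum_{j=1}^d\frac{\pi_j}{1-\mathrm itV_j},\qquad \pi_j\ge0,\quad\sum_j\pi_j=1 .$$
Indeed, for distinct $V_j$ we have $\pi_j=\prod_{k<d}(V_j-\mu_k)/\prod_{k\ne j}(V_j-V_k)\ge0$. Ties are removed by cancelling common factors, and $t=0$ gives the sum.

Averaging over the angles and comparing characteristic functions, we obtain
$$Q\overset d=W+\sum_{j<d}\mu_j\mathcal E_j ,$$
where the law of $W$ is a mixture of the laws of $v\mathcal E$, $v\ne0$. The density $f_0$ of $W$ is therefore convex and nonincreasing on $(0,\infty)$, and convex and nondecreasing on $(-\infty,0)$. In particular it is unimodal. Convolution with a log-concave density preserves unimodality (Ibragimov's theorem), so $f$ is unimodal.

Next we check the sign pattern for $Tf_0$. For $y>1$ we have $f_0(y-1)\ge f_0(y)$, so $Tf_0(y)\ge0$. On $(0,1)$ the function
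$$Tf_0(y)=f_0(y-1)+\big[f_0(y+1)-f_0(y)\big]$$
is nondecreasing, the bracket by convexity. The mirror statements hold for $y<0$. Thus $Tf_0$ has the required pattern.

Since $T$ commutes with convolution, it remains to show that convolution with the density of $\mu\mathcal E$ preserves the pattern. By reflection assume $\mu>0$. If $g\in L^1$ has the pattern, its convolution with this density has the sign of $\int_{-\infty}^ye^{x/\mu}g(x)\,dx$. As a function of $y$, this integral starts from $0$ and is successively nondecreasing, nonincreasing and nondecreasing. The set where it is negative is therefore an interval. ∎

### 3.3 The variational argument

We study a form that violates the inequality as much as possible, and show that it contains only one gamma variable. Differentiating in the coefficients by adding an exponential variable is a known device for extremal problems about gamma sums [11, 12].

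Fix $N$. For $v=(\lambda_0,\dots,\lambda_N)\ne0$ let $Q_v$ be the corresponding form, and set
$$F(v)=\mathbb E\psi(Q_v),\qquad G(v)=\min_{u\ge0}F(uv).$$
The function $u\mapsto F(uv)=\mathbb E\big|u|Q_v|-1\big|$ is convex on $[0,\infty)$, has negative slope at $0$, and tends to infinity. So the minimum is attained at some $u>0$.

The function $G$ is scale invariant. It is upper semicontinuous, being an infimum of continuous functions. It therefore attains its maximum at some $v$, which we scale so that $G(v)=F(v)$. Write $Q=Q_v$, and **suppose for a contradiction that $G(v)>1-2s_*$.**

Constant forms have $G=0$, so $Q$ has a density $f$. By dominated convergence, $F$ is $C^1$ near $v$. Since $-v$ is also a maximizer, everything proved for $Q$ also holds for $-Q$.

**Step 1: first-order conditions.** We have $\frac d{du}F(uv)=\mathbb E|Q|\operatorname{sgn}(u|Q|-1)$, and this vanishes at $u=1$. Thus
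$$\mathbb E|Q|\mathbf 1_{|Q|>1}=\mathbb E|Q|\mathbf 1_{|Q|<1}. \tag{7}$$
Put $s_Q=\mathbb P(|Q|>1)$. By (7), $s_Q>0$ and $F(v)=1-2s_Q$. Hence $0<s_Q<s_*$.

The support of $Q$ is an interval, so one of $\pm1$ lies in its interior. Near that point $f$ is bounded away from zero, since it is a translated convolution of scaled gamma densities. The derivative above therefore has absolute value at least a constant times $|u-1|$ near $u=1$. So for some $\eta>0$,
$$F(uv)\ge F(v)+\eta(u-1)^2\qquad\text{for $u$ near }1. \tag{8}$$

For a direction $e$, let $u_t$ minimize $u\mapsto F(u(v+te))$. By (8), convexity and continuity, $u_t\to1$ as $t\to0$. Therefore
$$F(v)\ge G(v+te)=F(u_tv)+t\,\partial_eF(v)+o(t)\ge F(v)+t\,\partial_eF(v)+o(t).$$
It follows that $\nabla F(v)=0$.

The derivative $\psi'$ equals $-1$ on $(-\infty,-1)\cup(0,1)$ and $+1$ almost everywhere else. The equation $\partial F/\partial\lambda_0=0$ thus says
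$$\mathbb P(Q<-1)+\mathbb P(0<Q<1)=\tfrac12. \tag{9}$$

**Step 2: a tail bound.** We claim that
$$\mathbb E|Q|\mathbf 1_{|Q|>1}\le(1+1/\rho)\,s_Q. \tag{10}$$
Let $j\ge1$ and $\lambda_j\ne0$. The density of $\gamma$ is decreasing, so conditioning on the other variables gives
$$1-s_Q\le\mathbb P(\gamma\le2/|\lambda_j|).$$
By the first inequality in (6), $\rho|\lambda_j|<1$.

Consequently $e^{\rho y}f(y)$ is proportional to the density of the form
$$\tilde Q=\lambda_0+\sum_{j\ge1}\frac{\lambda_j}{1-\rho\lambda_j}\gamma_j .$$
The continuous function
$$R(y)=e^{\rho y}\,\mathbb P(Q>y)=\int_0^\infty e^{-\rho x}\,e^{\rho(y+x)}f(y+x)\,dx$$
is then proportional to the density of the form $\tilde Q-\mathcal E/\rho$. By Lemma 4 it is unimodal. By (9) and (6),
$$R(0)\ge\tfrac12-s_Q>e^\rho s_Q\ge R(1).$$
So $R$ is nonincreasing on $[1,\infty)$, which gives $\mathbb P(Q>y)\le e^{-\rho(y-1)}\mathbb P(Q>1)$ for $y\ge1$. Integrating this, and the same bound for $-Q$, proves (10).

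**Step 3: the interval $J$ of Lemma 4 has $0$ in its interior.** Using (7), (9), (10) and (6),
$$\begin{aligned}
\int_0^1(1-y)\,Tf(y)\,dy
&=\mathbb E|Q|\mathbf 1_{|Q|<1}-\mathbb P(0<Q<1)+\mathbb E(2-Q)\mathbf 1_{1<Q<2}\\
&\le\mathbb E|Q|\mathbf 1_{|Q|>1}-\tfrac12+s_Q\\
&\le(2+1/\rho)s_Q-\tfrac12<0 .
\end{aligned}\tag{11}$$
Thus $Tf<0$ on a subset of $(0,1)$ of positive measure. Applying this to $-Q$ gives the same on $(-1,0)$. So $J$ contains points on both sides of $0$.

**Step 4: only one of $\lambda_1,\dots,\lambda_N$ is nonzero.** Suppose instead, after relabelling, that $\lambda_1\lambda_2\ne0$. Define
$$h(x)=\mathbb E\psi'(Q+x\mathcal E).$$
Write $\partial_j=\partial/\partial\lambda_j$. The identity $\mathbb E[\gamma\,g(\gamma)]=\kappa\,\mathbb Eg(\gamma+\mathcal E)$, valid for bounded $g$, gives
$$\partial_0F=h(0),\qquad\partial_jF=\kappa\,h(\lambda_j)\quad(j\ge1).$$
By Step 1, $h(0)=h(\lambda_1)=h(\lambda_2)=0$ at $v$.

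The characteristic function of $Q$ is $\varphi(t)=e^{\mathrm it\lambda_0}\prod_{j\ge1}(1-\mathrm it\lambda_j)^{-\kappa}$. Because $\lambda_1\lambda_2\neq0$, it is $O(1/t)$, uniformly for coefficient vectors near $v$. Since $\psi'(y)=\operatorname{sgn}(y+1)-\operatorname{sgn}(y)+\operatorname{sgn}(y-1)$, Fourier inversion gives
$$h(x)=\frac2\pi\int_0^\infty\frac{2\cos t-1}{t}\,\operatorname{Im}\frac{\varphi(t)}{1-\mathrm itx}\,dt .$$
For $x\ne0$ and real $y$, set
$$L(x,y)=\frac2\pi\int_0^\infty(2\cos t-1)\operatorname{Re}\frac{\varphi(t)}{(1-\mathrm itx)(1-\mathrm ity)}\,dt=2\,\mathbb E\,Tf(-x\mathcal E-y\mathcal E').$$
The second equality is Fourier inversion for the continuous density of $Q+x\mathcal E+y\mathcal E'$. The integral formulas show that
$$h(x)-h(y)=(x-y)L(x,y). \tag{12}$$

For $j\in\{1,2\}$, differentiating the integrand of $h(\lambda_j)$ in any coefficient gives a function that is $O((1+t)^{-2})$, locally uniformly. Hence $\partial_1F$ and $\partial_2F$ are $C^1$ near $v$ in all the coefficients, and
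$$\partial_j\partial_kF=\kappa(\kappa+\mathbf 1_{j=k})\,L(\lambda_j,\lambda_k)\qquad(j,k\in\{1,2\}). \tag{13}$$

We claim that this $2\times2$ matrix is positive definite at $v$. Fix $j\in\{1,2\}$ and put $g(x)=Tf(-\lambda_jx)$ for $x>0$. By (12), $L(\lambda_j,0)=0$, that is,
$$\int_0^\infty g(x)e^{-x}\,dx=0 .$$
By Step 3 there is $x_0>0$ such that $g\le0$ a.e. on $(0,x_0)$ and $g\ge0$ a.e. on $(x_0,\infty)$. Also $g<0$ on a set of positive measure, so the vanishing integral forces $x_0<\infty$. Therefore
$$L(\lambda_j,\lambda_j)=2\int_0^\infty xg(x)e^{-x}dx=2\int_0^\infty(x-x_0)g(x)e^{-x}dx>0 .$$
If $\lambda_1\ne\lambda_2$, then (12) gives $L(\lambda_1,\lambda_2)=0$, so the matrix (13) is diagonal with positive entries. If $\lambda_1=\lambda_2$, it is a positive multiple of $\begin{pmatrix}\kappa+1&\kappa\\\kappa&\kappa+1\end{pmatrix}$. This proves the claim.

Now choose $e\ne0$ in the $(\lambda_1,\lambda_2)$ coordinate plane satisfying the single linear condition
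$$\frac d{du}\Big|_{u=1}(\partial_eF)(uv)=0 .$$
Then $(\partial_eF)(uv)=o(|u-1|)$, and $\partial_e^2F\ge2\eta'$ near $v$ for some $\eta'>0$. By (8) and Taylor's theorem, for $u$ near $1$ and small $\tau\ne0$,
$$F(uv+\tau e)\ge F(v)+\eta(u-1)^2-o(|u-1|)\,|\tau|+\eta'\tau^2>F(v).$$
Taking $u=u_t$ and $\tau=tu_t$ gives $G(v+te)>G(v)$ for small $t\ne0$. This contradicts the maximality of $v$.

**Step 5: identification.** Replacing $Q$ by $-Q$ if necessary, we now have $Q=\lambda_0+\lambda\gamma$ with $\lambda>0$. Its density is decreasing on $(\lambda_0,\infty)$.

If $\lambda_0\le-1$, then $f(y-1)\ge f(y)$ for $y>0$, contradicting (11). So $\lambda_0>-1$, and (9) gives $\mathbb P(0<Q<1)=1/2$. Then $\mathbb P(Q<0)=1/2-s_Q>0$, so $\lambda_0<0$.

Put $p'=-\lambda_0/\lambda>0$ and $q'=(1-\lambda_0)/\lambda$. Almost surely $\psi'(Q)=1-2\cdot\mathbf 1_{p'<\gamma<q'}$, so $\nabla F(v)=0$ says that $(p',q')$ satisfies (3). By uniqueness, $(p',q')=(p,q)$. Hence $s_Q=\mathbb P(\gamma>q)=s_*$, contradicting $s_Q<s_*$. This proves Theorem 3. ∎

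## 4. Proof of Theorem 1

Write $Q_H=a_1^*Ha_1$. Then $\mathbb EQ_H^2=(\operatorname{tr}H)^2+\|H\|_F^2/\kappa\ge\nu(H)^2$. Gaussian hypercontractivity gives $\|Q_H\|_{L^4}\le3\|Q_H\|_{L^2}$, and Hölder's inequality then gives
$$\mathbb E|Q_H|\ge\nu(H)/9. \tag{14}$$

### 4.1 A uniform deviation bound

Let $\|\cdot\|_*$ be the nuclear norm, and put
$$\mathcal B=\{H=H^*:\ \|H\|_F\le1,\ \|H\|_*\le5\sqrt r\}.$$

**Lemma 5.** Let $\phi_1,\dots,\phi_m:\mathbb R\to\mathbb R$ be fixed $1$-Lipschitz functions. Let $0<\eta\le1$ and $m\ge C\eta^{-2}nr$. With probability at least $1-Ce^{-c\eta^2m}$,
$$Z:=\sup_{H\in\mathcal B}\Big|\frac1m\sum_{i=1}^m\big(\phi_i(a_i^*Ha_i)-\mathbb E\phi_i(Q_H)\big)\Big|\le\eta .$$

*Proof.* We may assume $\phi_i(0)=0$. Let $\xi_i$ be independent uniform signs. Apply symmetrization, the contraction principle [13, Theorem 4.12], and, as in [5], duality between the nuclear and operator norms:
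$$\mathbb EZ\le\frac4m\,\mathbb E\sup_{H\in\mathcal B}\Big|\sum_i\xi_ia_i^*Ha_i\Big|\le\frac{20\sqrt r}m\,\mathbb E\Big\|\sum_i\xi_ia_ia_i^*\Big\| .$$
For a unit vector $x$, the variables $\xi_i|a_i^*x|^2$ are independent, centered and uniformly subexponential. Bernstein's inequality and a $1/4$-net of the sphere, of size at most $9^{2n}$, bound the last expectation by $C(\sqrt{nm}+n)$. So $\mathbb EZ\le\eta/8$ under our hypothesis on $m$.

Let $A$ be the matrix with columns $a_i$, and let $\Omega=\{A:\|A\|\le C_1\sqrt m\}$. Since $m\ge n$, we can choose the absolute constant $C_1$ so that $\mathbb P(A\notin\Omega)\le e^{-m}/4$. For $A,B\in\Omega$ and $H\in\mathcal B$, with $b_i$ the columns of $B$,
$$\sum_i|a_i^*Ha_i-b_i^*Hb_i|\le\|A-B\|_F\,\|H(A+B)\|_F\le2C_1\sqrt m\,\|A-B\|_F .$$
Thus $Z$, as a function of $A\in\Omega$, is $2C_1/\sqrt m$-Lipschitz. Extend it to a function $\tilde Z$ on all matrices with the same Lipschitz constant.

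By Markov's inequality, $\mathbb P(\tilde Z\le\eta/2)\ge\frac34-\frac14=\frac12$. Gaussian concentration about the median gives $\mathbb P(\tilde Z>\eta)\le e^{-c\eta^2m}$. Adding $\mathbb P(A\notin\Omega)$ completes the proof. ∎

### 4.2 Growth of the loss on a cone

For Hermitian $H$ write $y=\mathcal A(H)$, and define $\Delta(H)$ by
$$m\Delta(H)=\begin{cases}\displaystyle\min_{|S|\le sm}\Big(\sum_{i\notin S}|y_i|-\sum_{i\in S}|y_i|\Big)&\text{in model A},\\[2mm]\displaystyle\sum_{i\notin S}|y_i|-\sum_{i\in S}|y_i|&\text{in model B},\\[2mm]\displaystyle\sum_{i\notin S}|y_i|-\sum_{i\in S}\varepsilon_iy_i&\text{in model C}.\end{cases}$$
The function $\Delta$ is positively homogeneous, and every admissible $\beta$ satisfies
$$\|\beta-y\|_1-\|\beta\|_1\ge m\Delta(H). \tag{15}$$
In models A and B this is the triangle inequality. In model C it follows from $|\beta_i-y_i|\ge\varepsilon_i(\beta_i-y_i)=|\beta_i|-\varepsilon_iy_i$.

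Let $\mathcal K=\{H=H^*:\|H\|_*\le5\sqrt r\,\nu(H)\}$. We show that, with the probability stated in Theorem 1,
$$\Delta(H)\ge\frac\delta{36}\,\nu(H)\qquad\text{for all }H\in\mathcal K. \tag{16}$$

*Model A.* Apply Lemma 5 with $\phi_i(x)=\psi(18x)/18$ and $\eta=\delta/18$. Let $0\ne H\in\mathcal K$. By Theorem 3 we may rescale $H$ so that $\mathbb E\psi(Q_H)\le1-2s_*$. Then $\mathbb E|Q_H|\le2$, so $\nu(H)\le18$ by (14), and $H/18\in\mathcal B$. The lemma gives
$$\frac1m\sum_i\psi(y_i)\le1-2s_*+\delta .$$
Summing (5) with $b=\mathbf 1_{i\in S}$, we obtain
$$\Delta(H)\ge1-2s-(1-2s_*+\delta)=\delta\ge\delta\,\nu(H)/18 .$$

*Model B.* Condition on $S$, and scale $H\in\mathcal K$ so that $\nu(H)=1$. Then $H\in\mathcal B$ and
$$\mathbb E\Delta(H)\ge(1-2s)\,\mathbb E|Q_H|\ge2\delta/9 .$$
Apply Lemma 5 with $\phi_i(x)=|x|$ off $S$, $\phi_i(x)=-|x|$ on $S$, and $\eta=\delta/9$.

*Model C.* By Hoeffding's inequality, $|\sum_{i\in S}\varepsilon_i|\le\delta m/2$ with probability at least $1-2e^{-\delta^2m/8}$. Condition on $S$ and on such signs. For $H\in\mathcal K$ with $\nu(H)=1$,
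$$\mathbb E\Delta(H)\ge\delta\,\mathbb E|Q_H|-\tfrac\delta2|\mathbb EQ_H|\ge\delta/18 .$$
Apply Lemma 5 with $\phi_i(x)=|x|$ off $S$, $\phi_i(x)=-\varepsilon_ix$ on $S$, and $\eta=\delta/36$. This proves (16) in all three models.

### 4.3 The error bound

Assume (16), an event that does not involve $X_0$, $w$ or the choice of admissible $\beta$. Let $H=\hat X-X_0$.

Since $-H\preceq X_0$, the $j$-th largest eigenvalue of $-H$ is at most that of $X_0$. The positive eigenvalues of $-H$ therefore sum to at most $\sqrt r\,\|H\|_F+\sigma_r(X_0)$. Hence
$$\|H\|_*\le\operatorname{tr}H+2\sqrt r\,\|H\|_F+2\sigma_r(X_0)\le3\sqrt r\,\nu(H)+2\sigma_r(X_0).$$
If $H\notin\mathcal K$, this gives $\nu(H)\le\sigma_r(X_0)/\sqrt r$. If $H\in\mathcal K$, then (15) and (16) give
$$0\ge\ell(\hat X)-\ell(X_0)\ge\|\beta-\mathcal A(H)\|_1-\|\beta\|_1-2\|w\|_1\ge\frac{\delta m}{36}\nu(H)-2\|w\|_1 .$$
Thus $\nu(H)\le72\|w\|_1/(\delta m)$. ∎

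## 5. Proof of Theorem 2

Let $x$ be a unit eigenvector for the largest eigenvalue of $X_0$. The variables $\gamma_i=\kappa|a_i^*x|^2$ are independent copies of $\gamma$.

**(A)** Put
$$H=\frac pnI-\kappa xx^*,\qquad y_i=a_i^*Ha_i=\frac{p\|a_i\|^2}n-\gamma_i .$$
For $t=\|X_0\|$ we have $X_0+tH\succeq0$.

Choose $q'\in(p,q)$ with $\mathbb P(\gamma>q')<s$. By (4),
$$2\eta:=\mathbb E\big[|\gamma-p|\operatorname{sgn}(\gamma-q')\big]>0 .$$
Also $\mathbb E|y_i-(p-\gamma_i)|\le p\sqrt{2/n}$, which is at most $\eta$ once $n$ is large in terms of $s$. The i.i.d. variables $|y_i|\operatorname{sgn}(\gamma_i-q')$ then have mean at least $\eta$, and their subexponential norms are bounded by an absolute constant.

Let $S=\{i:\gamma_i>q'\}$. By the inequalities of Hoeffding and Bernstein, with probability at least $1-2e^{-c_sm}$,
$$|S|\le sm\qquad\text{and}\qquad\sum_{i\in S}|y_i|>\sum_{i\notin S}|y_i| .$$
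Take $\beta_i=ty_i\mathbf 1_{i\in S}$. Then
$$\ell(X_0+tH)=t\sum_{i\notin S}|y_i|<t\sum_{i\in S}|y_i|=\ell(X_0).$$

**(B)** This is the majority obstruction noted in [2]. Take $\beta_i=\gamma_i\mathbf 1_{i\in S}$. Then
$$\ell(X_0)-\ell(X_0+\kappa xx^*)=\sum_{i\in S}\gamma_i-\sum_{i\notin S}\gamma_i .$$
The right side has mean $\kappa(2s-1)m>0$, and Bernstein's inequality gives the claim.

**(C)** By rotation invariance, assume $X_0=\operatorname{diag}(\Lambda,0)$ with $\Lambda\succ0$ of size $r$. Split $a_i=(b_i,d_i)\in\mathbb F^r\times\mathbb F^{n-r}$, and put
$$M=\sum_{i\in S}\varepsilon_ib_id_i^*,\qquad X_t=\begin{pmatrix}\Lambda&tM\\ tM^*&t^2M^*\Lambda^{-1}M\end{pmatrix}\succeq0 .$$
Let $y_i=\operatorname{Re}(b_i^*Md_i)$, so that $\sum_{i\in S}\varepsilon_iy_i=\|M\|_F^2$. Since $\varepsilon_i\beta_i>0$ on $S$, as $t\downarrow0$ we have
$$\ell(X_t)-\ell(X_0)=2t\Big(\sum_{i\notin S}|y_i|-\|M\|_F^2\Big)+O(t^2). \tag{17}$$

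For $i\notin S$ we have $\mathbb E[\,|y_i|\mid M]\le\|M\|_F$. By Markov's inequality, with probability at least $0.95$,
$$\sum_{i\notin S}|y_i|\le20(1-s)m\,\|M\|_F .$$

To bound $\|M\|_F$ from below, note that a nonzero positive semidefinite Gaussian quadratic form $Y$ satisfies $\mathbb Ee^{-\tau Y}\le(1+2\tau\,\mathbb EY)^{-1/2}$ for $\tau>0$. Taking $\tau=1/(2\theta\,\mathbb EY)$ gives
$$\mathbb P(Y\le\theta\,\mathbb EY)\le\sqrt{e\theta}.$$
Use this twice with $\theta=10^{-4}$. First apply it to $Y_1=\sum_{i\in S}\|b_i\|^2$, which has mean $smr$. Then condition on the $b_i$ and the signs, and apply it to $\|M\|_F^2$, which has conditional mean $(n-r)Y_1$. With probability at least $0.96$,
$$\|M\|_F\ge10^{-4}\sqrt{sm\,r(n-r)} .$$

If $m\le c\,s\,r(n-r)/(1-s)^2$ with $c$ small enough, this lower bound exceeds $20(1-s)m$. With probability at least $0.9$, the coefficient of $t$ in (17) is then negative, so $X_0$ does not solve (1). ∎
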